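\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dm}[1]{|#1\rangle\langle #1|}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Tight Thresholds against Arbitrary Gate Noise with Perfect Stabilizer Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Dam and Howard showed that, given perfect stabilizer operations, every single-qubit gate has a tight threshold for depolarizing noise. We prove that tight thresholds also exist when nothing is assumed about the form of the noise. This holds for every single-qubit gate, whether the noise is measured by failure probability, diamond distance or infidelity. In all three measures the best gate tolerates exactly $(5-2\sqrt2)/8\approx27.1\%$, which answers a question of Buhrman et al. We also prove that every unital qubit channel with at most three Kraus operators is either a mixture of Clifford gates or enables universal quantum computation. Finally we find tight thresholds for Toffoli gates on any number of qubits. For three qubits they are $7/16$ for worst-case noise, $8/9$ for joint depolarizing noise and about $57.5\%$ for independent depolarizing noise.
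\end{abstract}

\maketitle

\paragraph*{Introduction.}
As the noise in a quantum computer grows, the machine passes from universal quantum computation (\textsc{uqc}) to behavior that a classical computer can reproduce. This passage can be located exactly when the stabilizer operations (Clifford gates, preparation and measurement in the computational basis, and randomized classical control) are perfect and only one additional gate is noisy. Once the noisy gate is itself a stabilizer operation, the Gottesman--Knill theorem gives an efficient simulation \cite{AG}. As long as magic states can be distilled from it, we have \textsc{uqc} \cite{BK}. Van Dam and Howard \cite{vDH} proved that these two regimes meet for every single-qubit gate, provided that the noise is exactly depolarizing.

Here we remove the assumption about the form of the noise. Write $\mathcal U$ for the channel of the ideal gate $U$, and $\mathcal E$ for the channel that is really applied. We consider three meanings of ``noise of strength $p$''.

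\emph{Worst-case noise:} $\mathcal E=(1-p)\,\mathcal U+p\,\mathcal N$, where $\mathcal N$ is any channel.

\emph{Diamond-norm noise:} $\frac12\|\mathcal E-\mathcal U\|_\diamond\le p$.

\emph{Infidelity:} the entanglement fidelity of $\mathcal E$ with $\mathcal U$ is at least $1-p$.

Each class is contained in the next, and all three include nonunital errors. We call $p^*$ a \emph{tight threshold} for a noise model if for $p<p^*$ every permitted $\mathcal E$ enables \textsc{uqc}, while for $p\ge p^*$ some permitted $\mathcal E$ is a stabilizer operation. Our main result is that every single-qubit gate has a tight threshold in each of these three models.

After recalling earlier work, we show how a bound on a fidelity can be turned into a distillable qubit by Pauli measurements, and we deduce the main result. We then turn to specific channels and obtain tightness for any single-qubit gate that is dephased about any axis. We end with Toffoli gates.

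\paragraph*{Previously known results.}
Magic state distillation was formulated by Bravyi and Kitaev \cite{BK}. The only distillation theorem we need is due to Reichardt \cite{R05}: a supply of qubits whose Bloch vector satisfies
\begin{equation}
|x|+|z|>1 \label{edge}
\end{equation}
enables \textsc{uqc}. This reaches the edges of the stabilizer octahedron $|x|+|y|+|z|\le1$. Whether all states beyond its faces are distillable is a long-standing open problem \cite{CB,ZJS,Sethi}.

Virmani, Huelga and Plenio \cite{VHP} found how much dephasing or worst-case noise turns a diagonal single-qubit gate into a mixture of Clifford gates. For the $\pi/8$ gate the worst-case value is $14.6\%$, and Reichardt \cite{R09} showed it to be tight. Buhrman et al.\ \cite{BCL} determined the facets of the Clifford polytope and the gate most resistant to depolarizing noise. They asked how much worst-case noise is needed to make every single-qubit gate a Clifford mixture, and their arguments place the answer between $21\%$ and $34\%$. Tightness for depolarizing noise was proved for the $\pi/8$ gate in \cite{R09} and for all single-qubit gates in \cite{vDH}. From these two papers we take the strategy of reducing the Choi state of the gate to a qubit obeying Eq.~\ref{edge}. For the Toffoli gate, Wei and Liu \cite{WL} computed numerically the dephasing rate at which its magic vanishes, and conjectured the rate $1/3$ for independent depolarizing noise.

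Our simulation bounds use familiar ideas. The quantity $s^2$ below is the stabilizer extent of the gate \cite{BBC}, and the link between extent and robustness to arbitrary noise is known \cite{Regula,Seddon}. Minimax arguments for the diamond distance to mixtures of unitaries appear in \cite{AKT}, and the rotation farthest from the symmetries of a cube is classical \cite{Mackenzie}. What we add is that these bounds are met by distillation.

\paragraph*{Preliminaries and Notation.}
For $q\in\mathbb R^4$ put
\begin{equation}
U_q=q_0I-\i(q_1X+q_2Y+q_3Z),\quad \ket q=(I\otimes U_q)\ket\Phi,
\end{equation}
where $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$. Then $\langle q|r\rangle=q\cdot r$, and up to a phase the single-qubit gates are the $U_q$ with $|q|=1$. The Choi state of $\mathcal E$ is $J=(\mathrm{id}\otimes\mathcal E)(\dm\Phi)$, and its entanglement fidelity with $U_q$ is $\bra qJ\ket q$. The Clifford gates correspond to the set $\mathcal C$ of $48$ vectors obtained from
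\begin{equation}
(1,0,0,0),\quad \tfrac1{\sqrt2}(1,1,0,0),\quad \tfrac12(1,1,1,1) \label{cliff}
\end{equation}
by permutations and sign changes. We write
\begin{equation}
\varphi(q)=\max_{c\in\mathcal C}\,(c\cdot q)^2
\end{equation}
for the best fidelity that a Clifford gate achieves.

The change to the magic basis \cite{HW},
\begin{equation}
\ket q\mapsto q_0\ket{00}+q_1\ket{01}+q_2\ket{10}+q_3\ket{11}, \label{magic}
\end{equation}
is a two-qubit Clifford gate. Indeed, undoing the Bell-pair circuit sends the four basis vectors to computational basis states, in some order, with phases $\pm1,\pm\i,\pm1,\pm\i$. Every permutation of the two-qubit basis is Clifford, and so is every diagonal gate whose entries are powers of $\i$ with product $\pm1$.

Let $\Gamma$ be the group generated by the signed permutations of $\mathbb R^4$ and the reflection along $(1,-1,-1,-1)$. Under Eq.~\ref{magic} these generators are real Clifford gates; the reflection is conjugate to a controlled-$Z$. They therefore permute $\mathcal C$, which is the set of real stabilizer vectors. Every orbit of $\Gamma$ contains a vector in the \emph{normal form}
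\begin{equation}
q_1\ge q_2\ge q_3\ge0,\qquad q_0\ge q_1+q_2+q_3. \label{normal}
\end{equation}
To see this, maximize $q_0$ over the orbit and sort the absolute values of the other entries. The reflection replaces $q_0$ by $(q_0+q_1+q_2+q_3)/2$, so maximality gives the last inequality.

Set $\tau=\tan\frac\pi8=\sqrt2-1$ and
\begin{equation}
\omega_*=(1,\tau,\tau,\tau^2),\qquad \Omega=\Gamma\omega_*.
\end{equation}
The entries of $\omega_*$ are positive and sorted, and its inner product with each vector of Eq.~\ref{cliff} is $1$. Hence $\varphi(\omega)=1$ for all $\omega\in\Omega$. A vector in normal form can be written as
\begin{align}
q={}&(q_0-q_1-q_2+q_3)(1,0,0,0)+q_3(1,1,1,1)\nonumber\\
&+(q_1-q_3)(1,1,0,0)+(q_2-q_3)(1,0,1,0).
\end{align}
After normalizing the four vectors, this is a nonnegative combination of elements of $\mathcal C$ whose coefficients add up to
\begin{equation}
s(q)=q_0+\tau(q_1+q_2)+\tau^2q_3=\omega_*\cdot q. \label{s}
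\end{equation}
For general $q$ we define $s(q)$ through its normal form. By symmetry we have, for every $q$,
\begin{equation}
q=\sum_{c\in\mathcal C}a_cc,\quad a_c\ge0,\quad \sum_c a_c=s(q)=\max_{\omega\in\Omega}\omega\cdot q. \label{dual}
\end{equation}

We will use the following fact on any number of qubits. Suppose that $U=\sum_ja_jC_j$, with Clifford unitaries $C_j$, $a_j\ge0$ and $\sum_ja_j=s$. Expanding the right-hand side shows that
\begin{align}
\sum_j\frac{a_j}sC_j\rho C_j^\dag={}&\frac{U\rho U^\dag}{s^2}\nonumber\\
&+\sum_j\frac{a_j}s\Big(C_j-\frac Us\Big)\rho\Big(C_j-\frac Us\Big)^\dag. \label{mix}
\end{align}
The last term is completely positive and multiplies traces by $1-s^{-2}$. So worst-case noise of any strength $p\ge1-s^{-2}$ can turn $U$ into a Clifford mixture.

\paragraph*{Interpreting fidelities as stabilizer measurements.}
The observation behind our main result is that $\omega_*=(1,\tau)\otimes(1,\tau)$. Put
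\begin{equation}
\ket H=\cos\tfrac\pi8\ket0+\sin\tfrac\pi8\ket1,\qquad f=\cos^2\tfrac\pi8,
\end{equation}
and $h=\dm H$. For each $\omega\in\Omega$ there is then a two-qubit Clifford gate that maps
\begin{equation}
\ket\omega\mapsto f^{-1}\ket H\ket H. \label{HH}
\end{equation}
The two qubits will in general carry correlated noise, which the next claim handles.

\emph{Claim 1. Let $\sigma$ be any state of $k\le16$ qubits with $\Tr(\sigma h^{\otimes k})>f^k$. A postselected Pauli measurement routine, which does not depend on $\sigma$, turns it into a qubit with $x+z>1$.}

Measuring $X$ or $Z$ at random and recording only the sign realizes the effects $S_\pm=\frac12I\pm\frac14(X+Z)$. The operators $E_t=tS_++(4-3t)S_-$ satisfy
\begin{equation}
E_1=I,\qquad E_{\sqrt2}=\frac hf,\qquad \frac{dE_t}{dt}=X+Z-I.
\end{equation}
Integrating the derivative of $E_t^{\otimes k}$ gives
\begin{equation}
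\frac{h^{\otimes k}}{f^k}-I=\sum_{j=1}^k\sum_{o}\gamma_{m(o)}\,(X+Z-I)_j\otimes\bigotimes_{l\ne j}S_{o_l}. \label{key}
\end{equation}
Here $o$ runs over the sign patterns on the qubits other than $j$, $m(o)$ counts the minus signs, and
\begin{equation}
\gamma_m=\int_1^{\sqrt2}t^{k-1-m}(4-3t)^m\,dt.
\end{equation}
Suppose that all $\gamma_m$ are positive. Choose $j$ uniformly, measure the other qubits, and keep qubit $j$ with probability proportional to $\gamma_{m(o)}$. By Eq.~\ref{key}, the unnormalized output $\rho$ has $\Tr[\rho(X+Z-I)]$ equal to a positive constant times $f^{-k}\Tr(\sigma h^{\otimes k})-1$, as required.

It remains to check positivity. Single-qubit gates need only $k=2$, where $\gamma_0=\frac12$ and $\gamma_1=4\sqrt2-\frac{11}2>0$. In general, even $m$ is immediate. For odd $m\ge3$ the interval $[1,\frac43]$ contributes at least $1/(3m+3)$. Since $3\sqrt2-4<\frac14$ and $t^{k-1-m}\le2^6$, the rest has absolute value at most $2^6\,4^{-(m+1)}/(3m+3)$, which is smaller. For $m=1$ the quantity
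\begin{equation}
(\tfrac34)^{k-2}\gamma_1=\int_1^{\sqrt2}(\tfrac{3t}4)^{k-2}(4-3t)\,dt
\end{equation}
decreases with $k$, because $3t/4<1$ exactly where $4-3t>0$. At $k=16$ we find $240\gamma_1=8192\sqrt2-11539>0$. This proves Claim~1.

\emph{Claim 2. A qubit channel enables \textsc{uqc} whenever it approximates some unitary better than every Clifford gate does, that is, whenever $\bra rJ\ket r>\varphi(r)$ for some unit vector $r\in\mathbb R^4$.}

The vector $r'=r/\sqrt{\varphi(r)}$ has $r'\cdot c\le1$ for all $c\in\mathcal C$. By Eq.~\ref{dual}, $r'\cdot q\le\max_{\omega\in\Omega}\omega\cdot q$ for every $q$. No hyperplane separates $r'$ from $\Omega$, so $r'=\sum_\omega\pi_\omega\omega$ for a probability distribution $\pi$. Since $J\ge0$, convexity gives
\begin{equation}
\sum_\omega\pi_\omega\bra\omega J\ket\omega\ge\bra{r'}J\ket{r'}>1.
\end{equation}
Prepare $J$, draw $\omega$ from $\pi$, and apply the Clifford gate of Eq.~\ref{HH}. The resulting state satisfies Claim~1 with $k=2$, and Eq.~\ref{edge} completes the proof. The channel did not have to be unital.

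\paragraph*{Tight thresholds for arbitrary noise.}
We can now prove the main result.

\emph{Theorem 1. Every single-qubit gate $U_q$ has tight thresholds for worst-case noise, diamond-norm noise and infidelity. They are, respectively,
\begin{equation}
p^*_{\rm wc}=1-s(q)^{-2},\quad p^*_\diamond=d(q),\quad p^*_{\rm inf}=1-\varphi(q),
\end{equation}
where $s$ is given by Eq.~\ref{s} and $d(q)$ is the least value of $\frac12\|\mathcal U-\mathcal M\|_\diamond$ over Clifford mixtures $\mathcal M$. The maximum of each threshold over all gates is $(5-2\sqrt2)/8$.}

At or above each stated value, the class of permitted channels contains a Clifford mixture. For worst-case noise this follows from Eqs.~\ref{dual} and \ref{mix}, and in the other two cases it holds by definition. Now suppose that $p$ is below the stated value.

For infidelity we have $\bra qJ\ket q\ge1-p>\varphi(q)$, and Claim~2 applies.

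For worst-case noise we have $J\ge(1-p)\dm q$. Taking $\omega\in\Omega$ with $\omega\cdot q=s(q)$ gives
\begin{equation}
\bra\omega J\ket\omega\ge(1-p)\,s(q)^2>1=\varphi(\omega), \label{wc}
\end{equation}
and Claim~2 applies with $r=\omega/|\omega|$.

For the diamond norm, let $\sigma$ range over the convex hull of the real matrices $cc^T$, $c\in\mathcal C$. Let $\sigma_0$ minimize the largest eigenvalue of $qq^T-\sigma$, and call the minimum $d_0$. We may assume that $U_q$ is not Clifford. The matrix $qq^T-\sigma_0$ is then nonzero and traceless, and it is a rank-one matrix minus a positive semidefinite one. So $d_0$ is its only positive eigenvalue and is simple, with a real unit eigenvector $r$. In the spectral decomposition $qq^T-\sigma_0=\sum_i\mu_ir_ir_i^T$, each $r_i$ describes a unitary gate. The corresponding difference of channels thus has diamond norm at most $\sum_i|\mu_i|=2d_0$, so $d(q)\le d_0$.

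By the minimax theorem there is a real density matrix $\rho$ with $\Tr[\rho(qq^T-\sigma)]\ge d_0$ for all $\sigma$. Taking $\sigma=\sigma_0$ forces $\rho=rr^T$, and hence $(r\cdot q)^2-\varphi(r)\ge d_0$. If $\frac12\|\mathcal E-\mathcal U\|_\diamond\le p<d(q)$, the two Choi states are within trace distance $p$. Therefore
\begin{equation}
\bra rJ\ket r\ge(r\cdot q)^2-p>\varphi(r),
\end{equation}
and Claim~2 applies once more. In all three cases the conversion to a distillable qubit depends only on $U_q$, and not on which permitted channel we were given.

To find the best gate, note that the noise classes are nested, so $p^*_{\rm inf}\le p^*_\diamond\le p^*_{\rm wc}$. Also $s(q)\le|\omega_*|=1/f$, so all three are at most
\begin{equation}
1-f^2=\frac{5-2\sqrt2}8\approx0.2714. \label{best}
\end{equation}
The unit vector $q=f\omega_*$ has $\varphi(q)=f^2$, so it attains this value in all three models. This proves Theorem~1.

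Equation~\ref{best} is the number asked for in \cite{BCL}. The optimal gate just found is $\e^{-\i\pi X/8}\e^{-\i\pi Y/8}$. It tolerates almost twice as much worst-case noise as the $\pi/8$ gate, although the latter is optimal for depolarizing noise.

The worst-case result extends to a layer $U_{q^{(1)}}\otimes\dots\otimes U_{q^{(n)}}$ of $n\le8$ gates, with $\mathcal N$ acting jointly on all $n$ qubits. The tight threshold is
\begin{equation}
p^*_{\rm wc}=1-\prod_{i=1}^ns(q^{(i)})^{-2}.
\end{equation}
For the upper bound, multiply the decompositions of Eq.~\ref{dual} and use Eq.~\ref{mix}. For the lower bound, use the tensor product of the vectors $\ket\omega$ in Eq.~\ref{wc}, followed by Eq.~\ref{HH} and Claim~1 with $k=2n$. Clifford gates before and after the layer do not change the threshold. This covers entangling gates such as $\e^{\i(aXX+bYY)}$ and the controlled-$\e^{\i aZ}$ gate.

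\paragraph*{Tight thresholds for dephasing and related noise.}
Next we fix the noise, as in \cite{vDH}. A unital qubit channel acts on Bloch vectors by a real $3\times3$ matrix $M$, and the Clifford mixtures form a polytope $\mathcal P$. By \cite{BCL}, $M\in\mathcal P$ if and only if $M\cdot F=\Tr(M^TF)\le1$ for all $F$ obtained from $A$, $A^T$ or $B$ by left and right multiplication with Clifford rotations, where
\begin{equation}
A=\begin{pmatrix}1&0&0\\1&0&0\\1&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&1\\1&1&0\\1&-1&0\end{pmatrix}.
\end{equation}
The set of $B$-type facets is closed under transposition. It was shown in \cite{R09,vDH} that if $M$ violates a $B$-type facet, then a postselected Pauli measurement on $J$ yields a qubit obeying Eq.~\ref{edge}. We now describe all the channels outside $\mathcal P$ that this method misses.

\emph{Claim 3. Suppose that $M$ satisfies all $B$-type inequalities, while $M\cdot F=1+\delta>1$ for a facet $F$ of type $A$ or $A^T$. Then $\delta\le\frac12$ and
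\begin{equation}
M=(1-2\delta)M_0+2\delta\,(\tfrac12F)\quad\text{with }M_0\in\mathcal P. \label{pyramid}
\end{equation}}

By symmetry we may take $F=A$. Encode row $k$ of $M$ by $m_k=M_{k1}$ and $w_k=M_{k2}+\i M_{k3}$, with indices modulo $3$, so that $m_1+m_2+m_3=1+\delta$. Define $\zeta_k$ by
\begin{equation}
(1-\i)\zeta_k=w_{k+1}-w_{k+2}-\i w_k.
\end{equation}
Substitution gives $w_k=\zeta_{k-1}+\i\zeta_{k-2}$. The inequality for $B$ reads $m_2+m_3+\re[(1-\i)\zeta_1]\le1$. Cycling the rows, and multiplying all $w_k$ by $\i$, are both Clifford symmetries. Applying them gives $m_{k+1}+m_{k+2}+|\re\,\zeta_k|+|\im\,\zeta_k|\le1$, that is,
\begin{equation}
|\re\,\zeta_k|+|\im\,\zeta_k|\le m_k-\delta.
\end{equation}
Hence $\zeta_k=\sum_{j=0}^3p_{kj}\i^j$ with $p_{kj}\ge0$ and $\sum_jp_{kj}=m_k-\delta$. Let $C_{kj}$ be the Clifford rotation whose only nonzero coordinates are $m_k=1$, $w_{k+1}=\i^j$ and $w_{k+2}=\i^{j+1}$. Comparing coordinates shows that $M=\delta A+\sum_{k,j}p_{kj}C_{kj}$, and the $p_{kj}$ add up to $1-2\delta$. This proves Claim~3.

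\emph{Theorem 2. A unital qubit channel with at most three Kraus operators is either a Clifford mixture or enables \textsc{uqc}.}

If the channel is neither, then Claim~3 applies. Up to the order of the factors, the Choi state of $\frac12F$ is $\frac14(I+\frac12P\otimes Q)$, with $P$ a Pauli operator and $Q=\pm X\pm Y\pm Z$. Its eigenvalues $\frac14(1\pm\sqrt3/2)$ are positive. By Eq.~\ref{pyramid} the state $J$ then has rank four, a contradiction.

Thus any gate that is dephased about any axis enables \textsc{uqc} at every noise rate at which it lies outside $\mathcal P$. The same holds for a gate that suffers one of two arbitrary unitary errors.

Neither hypothesis of Theorem~2 can be dropped without solving the open problem for states. Let $\rho_x$ have Bloch vector $(x,x,x)$, with $\frac13<x<\frac1{\sqrt3}$. The unital channel $M=xA$ lies outside $\mathcal P$. It can be realized by measuring $X$ and preparing $\rho_x$ or a Clifford image of it. The nonunital channel that measures $Z$ and prepares $\rho_x$ or $\ket0$ has three Kraus operators and is not a stabilizer operation. Each of these channels enables \textsc{uqc} exactly when $\rho_x$ does.

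\paragraph*{Tight thresholds for Toffoli gates.}
By \emph{joint} depolarizing noise we mean that, with probability $p$, the whole output of the gate is replaced by the maximally mixed state. \emph{Independent} depolarizing noise does this to each output qubit separately.

\emph{Theorem 3. Let $n\ge3$ and $N=2^n$. The $n$-qubit Toffoli gate has the tight thresholds
\begin{equation}
p^*_{\rm wc}=1-\Big(\frac{3N}{5N-8}\Big)^2,\qquad p^*_{\rm joint}=\frac{2N-8}{2N-7}.
\end{equation}
For $n=3$ and independent depolarizing noise, the tight threshold is
\begin{equation}
p^*_{\rm ind}=\frac{2-2\lambda_*}{2-\lambda_*}\approx0.575,
\end{equation}
where $\lambda_*\approx0.596$ is the real root of $\lambda^3+3\lambda=2$.}

Conjugation by single-qubit Clifford gates preserves all three noise models, so we may work with $G=I-2\dm{0^n}$. Let $g$ be its diagonal, indexed by bit strings $u,v$.

We start with distillation. Prepare $\sum_u\ket u\ket u/\sqrt N$, apply $\mathcal E$ to the first register, add the first register to the second, and postselect the second on $0^n$. This leaves the unnormalized state $K/N$, where
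\begin{equation}
K_{uv}=\bra u\mathcal E(\ket u\bra v)\ket v.
\end{equation}
For every channel, $K\ge0$ and $K_{uu}\le1$. For the ideal gate, $K=gg^T$. Given a nonzero string $b$, use \textsc{cnot} gates to move the parity $b\cdot u$ into the first qubit, and postselect the others on $\ket+$. The unnormalized output has $\Tr[\rho(X-Z-I)]=4W_b(K)/N^2$, where
\begin{equation}
W_b(K)=-\re\sum_{u:\,b\cdot u=0}\ \sum_v(-1)^{b\cdot v}K_{uv}.
\end{equation}
By Eq.~\ref{edge}, we have \textsc{uqc} if some $W_b$ is positive. Orthogonality of characters gives for $W=\sum_{b\ne0}W_b$ the expression
\begin{equation}
W(K)=\sum_{u,v}K_{uv}-\frac N2\Big(\Tr K+\re\sum_uK_{u0}\Big).
\end{equation}
In particular $W(gg^T)=(N-1)(N-4)$.

Complete depolarization has $K=I/N$ and $W=-(N-1)/2$. So under joint noise $W>0$ whenever $(1-p)(N-4)>p/2$, which is $p<p^*_{\rm joint}$.

For an arbitrary channel $\mathcal N$, write $K$ as the Gram matrix of vectors of length at most one, and let $\ell$ be the length of their sum. Then
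\begin{equation}
W(K)\ge\ell^2-\frac N2(N+\ell)\ge-\frac{9N^2}{16}.
\end{equation}
So under worst-case noise $W>0$ whenever $16(1-p)(N-1)(N-4)>9N^2p$. This is $p<p^*_{\rm wc}$, because $16(N-1)(N-4)+9N^2=(5N-8)^2$.

For the matching simulations, let $V$ be a uniformly random subspace of $\mathbb F_2^n$ of codimension two. Let $D$ be the diagonal gate with entries $D_u=-1$ on $V$ and $+1$ elsewhere. It is a Clifford conjugate of a controlled-$Z$. Denoting averages by a bar, we have $D_0=-1$, $\sum_uD_u=N/2$, and $\overline{D_u}=(N+2)/(2N-2)$ for $u\ne0$. Hence
\begin{equation}
G=\frac{4(N-1)}{3N}\,\overline D+\frac{N-4}{3N}\,I.
\end{equation}
The coefficients add up to $(5N-8)/3N$, and Eq.~\ref{mix} settles the worst case.

For joint noise we use the identity
\begin{align}
g_ug_v+\frac{2N-8}N\delta_{uv}={}&\frac{8(N-1)(N-2)}{3N^2}\,\overline{D_uD_v}\nonumber\\
&+\frac{N^2-16}{3N^2}. \label{schur}
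\end{align}
It is checked directly when $u=v$ and when one of $u,v$ is zero. On each side all the remaining entries are equal, since $\mathrm{GL}_n(\mathbb F_2)$ is transitive on pairs of distinct nonzero strings. The entries of each side sum to $N^2-2N-4$, so the remaining entries agree too. Equation~\ref{schur} says that entrywise multiplication of a density matrix by the left-hand side is a nonnegative combination of Clifford gates.

Complete depolarization is the uniform mixture of the $N^2$ Pauli gates. The $N$ diagonal ones combine with the ideal gate into multiplication by $(1-p)g_ug_v+(p/N)\delta_{uv}$, which at $p=p^*_{\rm joint}$ is proportional to Eq.~\ref{schur}. The noisy gate is then a Clifford mixture, and it remains one under further depolarization.

Finally, let $n=3$ and let the noise be independent. Write $\Delta_\lambda$ for the single-qubit dephasing map that multiplies off-diagonal entries by $\lambda$. Depolarizing one qubit is the map
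\begin{equation}
\rho\mapsto(1-\tfrac p2)\Delta_\lambda(\rho)+\tfrac p2X\Delta_0(\rho)X,\quad\lambda=\frac{2-2p}{2-p}. \label{local}
\end{equation}
Thus $K_{uv}$ is a positive multiple of $g_ug_v\lambda^{|u+v|}$, where $|\cdot|$ is the Hamming weight. For this matrix $W_{111}=2(\lambda^3+3\lambda-2)$, which is positive exactly when $p<p^*_{\rm ind}$.

For the converse it suffices to treat $\lambda=\lambda_*$. A measurement of a parity $b\cdot u$ followed by $G$ is a stabilizer operation. Indeed, after outcome $1$ the gate acts trivially, and after outcome $0$ it agrees with $D$ for $V=\{0,u\}$, where $u$ is any string with $b\cdot u=1$. Now expand Eq.~\ref{local} on the three qubits. Since $\Delta_0$ is a $Z$ measurement and commutes with $G$, every term that contains it is a stabilizer operation. The one remaining term is multiplication by $g_ug_v\lambda^{|u+v|}$.

Let $\chi_j(e)$ be the fraction of the strings $b$ of weight $j$ with $b\cdot e=0$. For $|e|=0,1,2,3$, the values of $\chi_1$ are $1,\frac23,\frac13,0$ and those of $\chi_2$ are $1,\frac13,\frac13,1$. Using $\lambda^3+3\lambda=2$ we obtain
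\begin{align}
\lambda^{|e|}={}&(6\lambda^2-2)\,\frac{1+\delta_{e0}}2+(2-3\lambda^2-\lambda^3)\,\chi_1(e)\nonumber\\
&+(1-3\lambda^2+\lambda^3)\,\chi_2(e).
\end{align}
The three coefficients are positive (about $0.13$, $0.72$ and $0.15$) and sum to one. Put $e=u+v$ and multiply by $g_ug_v$. The first term becomes a Clifford mixture, by Eq.~\ref{schur} with $N=8$. The other two become random parity measurements followed by $G$. This proves Theorem~3.

The last argument also shows that $\lambda_*$ is the tight threshold for independent dephasing. In the parameterization of \cite{WL} this is $1-\lambda_*^2\approx0.645$, which agrees with the numerical value reported there. For independent depolarizing noise, Theorem~3 shows that the gate keeps its magic well past the conjectured rate $1/3$.

\paragraph*{Summary.}
A qubit channel that approximates some unitary better than any Clifford gate can be converted into a state beyond an edge of the stabilizer octahedron. Every single-qubit gate therefore has a tight threshold against arbitrary noise, in each of three standard measures, and the largest such threshold is $(5-2\sqrt2)/8$. Tightness also holds for all unital qubit channels with at most three Kraus operators, and for Toffoli gates of any size under worst-case or joint depolarizing noise. We have not classified every individual qubit channel. That would require deciding whether all states beyond the faces of the octahedron enable \textsc{uqc}.

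\end{document}
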